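\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Int}{\operatorname{Int}}

\title{\bf A Short Proof of Prevalent Convergence\\ for Strongly Monotone Semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Enciso, Hirsch and Smith states that, for a smooth eventually
strongly monotone semiflow with precompact orbits and irreducible equilibria,
convergence to a linearly or neutrally stable equilibrium is prevalent. We give
a short proof which assumes nothing from the theory of monotone dynamics except
the Krein-Rutman theorem. It needs neither form of the Limit Set Dichotomy and no
measurability argument, and it shows that the exceptional set is a countable
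union of unordered sets. The application to reaction-diffusion systems on convex
domains is also recovered.
\end{abstract}

\paragraph{Keywords:} monotone semiflow, prevalence, convergence, stable
equilibrium, reaction-diffusion.

\section{Introduction}

A strongly monotone semiflow may have complicated orbits, but its typical orbit
is expected to settle at a stable equilibrium. To describe what is known, let
$\Phi$ be such a semiflow on a subset $X$ of an ordered separable Banach space
$\B$. Write $E$ for the set of equilibria and, when $\Phi$ is smooth, $E_s$ for
the set of those that are not linearly unstable. Precise definitions are given
in Sections~\ref{sec:def} and~\ref{sec:smooth}. Put
\[
\begin{array}{l}
B=\{x\in X \mid \mbox{the closure of the orbit of $x$ in $X$ is compact}\},\\
Q=\{x\in B \mid \omega(x)\subseteq E\},\\
C_s=\{x\in B \mid \omega(x)=\{e\}\mbox{ with } e\in E_s\}.
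\end{array}
\]

Hirsch \cite{Hirsch85,Hirsch88} proved that the generic point of $B$ lies in
$Q$. For smooth systems, Pol\'a\v{c}ik \cite{Polacik} and Smith and Thieme
\cite{ST} obtained generic convergence to a single equilibrium. Enciso, Hirsch
and Smith \cite{EHS} then treated these questions in terms of prevalence, the
translation invariant notion of ``almost every'' from \cite{Christensen,HSY}.
Their main result is that $C_s$ is prevalent in $X$. (It is Theorem~7 in the
arXiv version of \cite{EHS}, whose numbering we use.)

The proof in \cite{EHS} rests on Hirsch's Limit Set Dichotomy and on its
improvement by Smith and Thieme. Both are quoted there, and both take some work
to establish; see \cite{Smith,HS}. One countability argument then disposes of
the nonconvergent points. A second disposes of the points that converge to
unstable equilibria, using that the basin of each such equilibrium is unordered
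and that ordered families of them are countable. An appendix verifies that the
sets involved are measurable. Wang, Yao and Zhang \cite{WYZ} later proved an
analogue for maps by another route. They assume that the derivative is strongly
positive at every point, and they use the dynamics alternative originating in
\cite{PT} together with Tak\'a\v{c}'s theory of invariant order resolutions.

In this paper we derive the theorem from a single observation: {\em if
$x\in B\setminus C_s$, then some closed set misses $\omega(x)$ but meets
$\omega(y)$ for every $y>x$ in $B$.} The closed set is explicit. If $\omega(x)$
contains a point $a\notin E$, it is the set of upper bounds of the orbit of $a$
(Lemma~\ref{lem:slide}). Otherwise it is the set of points lying above a small
upward translate of $\omega(x)$ (Lemma~\ref{lem:double}). Separability then
splits $B\setminus C_s$ into countably many unordered sets, and their closures
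are visibly shy. This gives Theorem~\ref{thm:main}, which contains Theorem~7 of
\cite{EHS}. The complete proof consists of five short lemmas.

The closest earlier work besides \cite{EHS} is that of Tak\'a\v{c}
\cite{Takac}. For open order convex $X$ he showed that the points at which the
limit set is unstable lie in countably many Lipschitz hypersurfaces, and that
under a linearization hypothesis the other points converge. Thus the form of our
exceptional set is not new; the contribution here is the direct proof. Several of
its ingredients are also classical. Lemma~\ref{lem:unordered} is Hirsch's
nonordering principle. Counting limit sets by separability, and comparing an
orbit with time shifts of another, are ideas from \cite{Hirsch88}.
Lemma~\ref{lem:unstable} is an argument from \cite{ST}; compare
\cite[Lemma~2]{EHS}. The repulsion of ordered orbits near unstable equilibria
underlies \cite{Polacik,ST}, and the measure in Lemma~\ref{lem:count} is the one
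used in \cite{EHS}. We prove each of these in the form needed.

\section{Definitions and Preliminary Results}\label{sec:def}

Throughout, $\B\ne\{0\}$ is a separable Banach space and $\K\subset\B$ is a
closed convex cone with $\K\cap(-\K)=\{0\}$ and $\Int\K\neq\emptyset$. The
relations $x\le y$, $x<y$ and $x\ll y$ mean that $y-x$ belongs to $\K$,
$\K\setminus\{0\}$ and $\Int\K$, respectively. We fix a unit vector $v\gg0$. A
set is {\em unordered} if it contains no pair $x<y$. It is {\em order convex} if,
along with $x$ and $y$, it contains every $z\in\B$ with $x\le z\le y$.

Let $X\subseteq\B$ and let $\Phi:\R_+\times X\to X$ be a continuous semiflow. The
orbit of $x$ is $O(x)=\{\Phi_tx\mid t\ge0\}$, and $x\in E$ means $O(x)=\{x\}$.
For $x\in B$ the omega limit set $\omega(x)$ is nonempty, compact, connected and
invariant, and $d(\Phi_tx,\omega(x))\to0$. We always assume that $\Phi$ is {\em
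eventually strongly monotone}: each $\Phi_t$ preserves $\le$, and there is
$t_*>0$ such that
\[
x<y,\quad t\ge t_*\quad\Longrightarrow\quad \Phi_tx\ll\Phi_ty .
\]

Following \cite{HSY}, a subset of $\B$ is {\em shy} if it lies in a Borel set $W$
such that $\mu(W+z)=0$ for all $z\in\B$, for some compactly supported Borel
probability measure $\mu$. A set $S$ is {\em prevalent in} $A$ if $A\setminus S$
is shy.

\begin{Lemma}\label{lem:unordered}
For every $x\in B$, the set $\omega(x)$ is unordered.
\end{Lemma}

\begin{proof}
Suppose that $a<b$ in $\omega(x)$. Then $\Phi_{t_*}a\ll\Phi_{t_*}b$, and both
points lie in $\omega(x)$. Hence there are $z\in O(x)$ and $r>0$ with
$z\ll\Phi_rz$. The set $\{s\ge0\mid z\le\Phi_sz\}$ contains an open interval
about $r$ and is closed under addition, so it contains all large $s$. Thus
$\Phi_tz\le\Phi_{t+s}z$ for all $t\ge0$ and all large $s$. Letting $s\to\infty$
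along a suitable sequence gives $\Phi_tz\le a$. Doing the same with $t$ gives
$b\le a$, a contradiction.
\end{proof}

We say that a closed set $F\subseteq\B$ {\em separates} the point $x\in B$ if
\[
F\cap\omega(x)=\emptyset,\qquad
F\cap\omega(y)\neq\emptyset\ \mbox{ for every $y\in B$ with $y>x$}.
\]
Let $N$ be the set of points of $B$ that are separated by some closed set.

\begin{Lemma}\label{lem:count}
$N$ is a countable union of unordered sets. It is shy, and it is meager in $\B$.
\end{Lemma}

\begin{proof}
Let $\mathcal U$ be a countable base of $\B$ that is closed under finite unions.
For each $x\in N$ choose a set $F_x$ separating $x$. As $\omega(x)$ is compact,
we can choose $U_x\in\mathcal U$ with
$\omega(x)\subseteq U_x\subseteq\B\setminus F_x$. If $x<y$ are in $N$, then
$\omega(y)$ meets $F_x$, so $U_y\ne U_x$. Therefore each of the countably many
sets
\[
N_U=\{x\in N\mid U_x=U\},\qquad U\in\mathcal U,
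\]
is unordered.

The relation $\ll$ is open, so the closure $\overline{N_U}$ in $\B$ contains no
pair $p\ll q$. It therefore meets each line parallel to $v$ at most once, and in
particular it is nowhere dense. The Borel set $W=\bigcup_U\overline{N_U}$
contains $N$ and meets each such line in a countable set. So every translate of
$W$ is null for the uniform measure on the segment $\{tv\mid 0\le t\le1\}$.
\end{proof}

It remains to show that the exceptional points belong to $N$.

\section{$Q$ is Prevalent in $B$}

No smoothness or convexity is required in this section.

\begin{Lemma}\label{lem:slide}
Let $x\in B$ and $a\in\omega(x)\setminus E$. Then $x$ is separated by
\[
F=\{z\in\B\mid \Phi_sa\le z\mbox{ for all }s\ge0\}.
\]
\end{Lemma}

\begin{proof}
The set $F$ is closed. By Lemma~\ref{lem:unordered}, a point of
$F\cap\omega(x)$ would equal every point of $O(a)$. This is impossible, since
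$a\notin E$.

Let $y\in B$, $y>x$. Choose $t_n\to\infty$ so that $\Phi_{t_n}x\to a$ and
$\Phi_{t_n}y$ converges, say to $b\in\omega(y)$. We show that $b\in F$, that is,
that the closed set
\[
S=\{s\ge0\mid\Phi_sa\le b\}
\]
is all of $\R_+$. Note first that
\begin{equation}\label{eq:open}
\Phi_{t+s}x\ll\Phi_ty\mbox{ for some }t\ge0
\quad\Longrightarrow\quad S\mbox{ is a neighborhood of $s$ in }\R_+ .
\end{equation}
Indeed, the inequality persists when $s$ is replaced by a nearby $s'\ge0$.
Applying $\Phi_{t_n-t}$ and letting $n\to\infty$ then gives $\Phi_{s'}a\le b$.

Taking $s=0$ and $t=t_*$ in (\ref{eq:open}), we find that $S$ contains an
interval $[0,\eta]$ with $\eta>0$. It follows that $b\notin\omega(x)$. For
otherwise Lemma~\ref{lem:unordered} would give $\Phi_sa=b$ for all
$s\in[0,\eta]$, and $a$ would be an equilibrium.

Now let $s\in S$. Since $b\notin\omega(x)$, we have $\Phi_sa<b$, and so
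$\Phi_{t_*+s}a\ll\Phi_{t_*}b$. Hence the hypothesis of (\ref{eq:open}) holds with
$t=t_n+t_*$ for large $n$. Thus $S$ is open, closed and nonempty in $\R_+$, and
$S=\R_+$.
\end{proof}

Lemmas~\ref{lem:count} and~\ref{lem:slide} already yield the prevalent form of
Hirsch's theorem; compare \cite[Theorem~4]{EHS}.

\begin{Theorem}\label{thm:Q}
$B\setminus Q\subseteq N$. In particular, $Q$ is prevalent in $B$.
\end{Theorem}

\section{$C_s$ is Prevalent in $B$ for Smooth Semiflows}\label{sec:smooth}

A bounded linear operator $A$ on $\B$ is {\em strongly positive} if $Aw\gg0$
whenever $w>0$. Its spectral radius is denoted by $\rho(A)$. We use the
Krein-Rutman theorem in the following form \cite[Theorem~19.3]{Deimling}: {\em if
$A$ is compact and strongly positive, then $\rho(A)$ is a positive eigenvalue of
$A$, and its eigenspace is spanned by a vector $\phi\gg0$.}

The hypothesis of this section is:

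\begin{description}
\item[(D)] $X$ is order convex, and $T=\Phi_\tau$ is $C^1$ for some $\tau>0$. For
each $e\in E$, the operator $T'(e)$ is compact and has a strongly positive power.
\end{description}
The set $C_s$ is defined by means of
\[
E_s=\{e\in E\mid\rho(T'(e))\le1\}.
\]

\begin{Lemma}\label{lem:unstable}
If $x\in Q\setminus C_s$, then $\rho(T'(e))>1$ for every $e\in\omega(x)$.
\end{Lemma}

\begin{proof}
If $\omega(x)=\{e\}$, this is the definition of $C_s$. Otherwise, by
connectedness, $e$ is the limit of equilibria $e_k\in\omega(x)\setminus\{e\}$.
Put $w_k=(e_k-e)/|e_k-e|$. Since $T$ fixes $e_k$ and $e$, we have
$T'(e)w_k-w_k\to0$. As $T'(e)$ is compact, a subsequence of $(w_k)$ converges to
a unit vector $w$ with $T'(e)w=w$. So $\rho(T'(e))\ge1$. If equality held, the
Krein-Rutman theorem, applied to a strongly positive power of $T'(e)$, would give
$w\gg0$ or $w\ll0$. Then $e_k\gg e$ or $e_k\ll e$ for some $k$, contrary to
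Lemma~\ref{lem:unordered}.
\end{proof}

\begin{Lemma}\label{lem:double}
If $x\in Q\setminus C_s$, then $x$ is separated by $F=\omega(x)+\delta v+\K$ for
some $\delta>0$.
\end{Lemma}

\begin{proof}
For any $\delta>0$, the set $F$ is closed because $\omega(x)$ is compact, and it
misses $\omega(x)$ by Lemma~\ref{lem:unordered}.

To choose $\delta$, let $e\in\omega(x)$, let $A$ be a strongly positive power of
$T'(e)$, and let $\phi\gg0$ be its Krein-Rutman eigenvector, scaled so that
$\phi\le v$. By Lemma~\ref{lem:unstable},
$A^kv\ge\rho(A)^k\phi\gg2v$ for large $k$. So for some $n\ge1$ the inequality
$(T^n)'(z)v\gg2v$ holds at $z=e$, and by continuity for all $z\in X$ near $e$.
Since $\omega(x)$ is compact, there is $\delta>0$ such that every $p\in X$ with
$d(p,\omega(x))<\delta$ admits an $n\ge1$ for which
\begin{equation}\label{eq:expand}
(T^n)'(z)v\ge2v\qquad\mbox{for all $z\in X$ with }|z-p|\le\delta .
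\end{equation}

Let $y\in B$, $y>x$, and write $x_t=\Phi_tx$, $y_t=\Phi_ty$. Take $t\ge t_*$ so
large that $d(x_s,\omega(x))<\delta$ for all $s\ge t$. As $x_t\ll y_t$, we have
$y_t\ge x_t+cv$ for some $c\in(0,\delta]$. The segment from $x_t$ to $x_t+cv$
lies in $X$ by order convexity. Monotonicity and (\ref{eq:expand}), with
$p=x_t$, give
\[
y_{t+n\tau}\ \ge\ T^n(x_t+cv)
\ =\ x_{t+n\tau}+\int_0^c(T^n)'(x_t+\sigma v)v\,d\sigma
\ \ge\ x_{t+n\tau}+2cv .
\]
This doubling can be repeated as long as the coefficient of $v$ is at most
$\delta$. Hence $y_s\ge x_s+\delta v$ for some $s\ge t$. Since $t$ may be taken
arbitrarily large, we obtain $a\in\omega(x)$ and $b\in\omega(y)$ with
$b\ge a+\delta v$. Thus $F$ meets $\omega(y)$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $\Phi$ be an eventually strongly monotone semiflow satisfying {\rm(D)}. Then
$B\setminus C_s$ is a countable union of unordered sets, and it is shy and
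meager. In particular, if $B=X$, then $C_s$ is prevalent in $X$.
\end{Theorem}

\begin{proof}
Lemmas~\ref{lem:slide} and~\ref{lem:double} show that
$B\setminus C_s\subseteq N$. Apply Lemma~\ref{lem:count}.
\end{proof}

Let us check that this contains Theorem~7 of \cite{EHS}. There $\Phi$ is
eventually strongly monotone, $X=B$ is order convex, and the maps $\Phi_t$,
$t\ge t_0$, are compact and $C^1$ with compact derivatives. The set $E_s$ is
defined through $\Phi_{t_0}'$, so we take $\tau=t_0$ (or any $\tau>0$ if
$t_0=0$). Each equilibrium $e$ is assumed to be {\em irreducible}, which means
that $\Phi_r'(e)$ is strongly positive for some $r>0$. For large $n$ we have
$T'(e)^n=\Phi'_r(e)L$ with $L=\Phi'_{n\tau-r}(e)$. The operator $L$ preserves
$\K$ by monotonicity.\footnote{The boundary of $X$ causes no difficulty. In
Lemma~\ref{lem:double} we may assume that some $y>x$ exists, since otherwise the
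empty set separates $x$. Then $\Phi_tx\ll\Phi_ty$ for large $t$, so by order
convexity $\omega(x)$ lies in the closure of $\Int X$. Only these equilibria are
used, and at them the derivative of a monotone $C^1$ map preserves $\K$ by
continuity from the interior.} It annihilates no $w>0$, because it is a right
factor of a power of $\Phi_r'(e)$. So $T'(e)^n$ is strongly positive, and (D)
holds. Compactness of the nonlinear maps $\Phi_t$ is not needed.

\section{Cooperative Reaction-Diffusion Systems on Convex Domains}

For completeness we deduce the principal application in \cite{EHS}, their
Theorem~9. Nothing in this section is new. Consider
\begin{equation}\label{eq:rd}
u_t=D\Delta u+f(u)\ \mbox{ in }\Omega,\qquad
\partial_\nu u=0\ \mbox{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^m$ is a smooth bounded domain,
$D=\operatorname{diag}(d_1,\dots,d_n)$ with $d_i>0$, and $f:\R^n\to\R^n$ is
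$C^1$. We assume that every Jacobian $f'(u)$ is irreducible with nonnegative
off-diagonal entries, and that all solutions of $\dot u=f(u)$ are bounded in
forward time.

The following facts are standard \cite{Lunardi,Smith}. System (\ref{eq:rd})
generates a strongly monotone semiflow on $X=\B=C(\overline\Omega,\R^n)$. Its
orbits are bounded, by comparison with spatially constant solutions, and hence
precompact. The map $T=\Phi_1$ is $C^1$. At an equilibrium $e$, its derivative is
the time-one operator of the Neumann problem
\begin{equation}\label{eq:lin}
w_t=D\Delta w+Mw,\qquad M=f'(e(\cdot)),
\end{equation}
and this operator is compact and strongly positive. Thus (D) holds and $B=X$.

\begin{Theorem}
If $\Omega$ is convex, then the initial data whose solutions of
{\rm(\ref{eq:rd})} converge to a constant equilibrium form a prevalent subset of
$C(\overline\Omega,\R^n)$.
\end{Theorem}

\begin{proof}
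By Theorem~\ref{thm:main}, it is enough to show that a nonconstant equilibrium
$e$ has $\rho(A)>1$, where $A=T'(e)$. This is due to Kishimoto and Weinberger
\cite{KW} when the off-diagonal entries of $f'$ are positive, and its extension
to the irreducible case is noted in \cite{EHS}. Here is the argument.

By elliptic regularity, $e\in W^{3,p}$ for all $p<\infty$. Put
$w_i=|\nabla e_i|$ and $w_i^\epsilon=(w_i^2+\epsilon^2)^{1/2}$. Differentiating
the equation for $e_i$ and using the Cauchy-Schwarz inequality gives
\[
-d_i\Delta w_i^\epsilon
\le-d_i\frac{\nabla e_i\cdot\nabla\Delta e_i}{w_i^\epsilon}
\le M_{ii}\frac{w_i^2}{w_i^\epsilon}+\sum_{j\ne i}M_{ij}w_j .
\]
On $\partial\Omega$ the vector $\nabla e_i$ is tangential, and
$\partial_\nu|\nabla e_i|^2=-2\,\mathrm{II}(\nabla e_i,\nabla e_i)$, where the
second fundamental form $\mathrm{II}$ is nonnegative by convexity. So
$\partial_\nu w_i^\epsilon\le0$. Letting $\epsilon\to0$, we see that $w>0$ is a
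stationary weak subsolution of (\ref{eq:lin}). By comparison, $Aw\ge w$.

Now $z=Aw\gg0$, whereas $w_1$ vanishes at a point where $e_1$ attains its
maximum. Hence $z>w$, and so $Az\gg z$. Then $Az\ge(1+\eta)z$ for some $\eta>0$,
which forces $\rho(A)>1$.
\end{proof}

\section{Appendix: $C_s$ is a Borel Set}

Our proof did not require $C_s$ to be measurable, since Lemma~\ref{lem:count}
places the exceptional points in a shy Borel set. Nevertheless, $C_s$ is a Borel
subset of $B$. The set of $x\in B$ for which $(T^nx)$ is Cauchy is Borel in $B$,
and $\pi(x)=\lim_nT^nx$ defines a Borel map from this set into $X$. The set $E_s$
is Borel in $X$, because $E$ is closed and
$\rho(T'(e))=\inf_n\|T'(e)^n\|^{1/n}$. Finally, if $T^nx\to e\in E$, then
$\Phi_tx\to e$ by continuity of $\Phi$. Therefore $C_s=\pi^{-1}(E_s)$.

\begin{thebibliography}{99}

\bibitem{Christensen} J.~P.~R. Christensen, On sets of Haar measure zero in
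abelian Polish groups, {\em Israel J. Math.} 13 (1972), 255--260.

\bibitem{Deimling} K. Deimling, {\em Nonlinear Functional Analysis}, Springer,
1985.

\bibitem{EHS} G.~A. Enciso, M.~W. Hirsch and H.~L. Smith, Prevalent behavior of
strongly order preserving semiflows, {\em J. Dynam. Differential Equations} 20
(2008), 115--132; arXiv:math/0605202.

\bibitem{Hirsch85} M.~W. Hirsch, Systems of differential equations that are
competitive or cooperative II: Convergence almost everywhere, {\em SIAM J. Math.
Anal.} 16 (1985), 423--439.

\bibitem{Hirsch88} M.~W. Hirsch, Stability and convergence in strongly monotone
dynamical systems, {\em J. Reine Angew. Math.} 383 (1988), 1--53.

\bibitem{HS} M.~W. Hirsch and H.~L. Smith, Monotone dynamical systems, in {\em
Handbook of Differential Equations: Ordinary Differential Equations}, Vol.~II,
Elsevier, 2005, 239--357.

\bibitem{HSY} B.~R. Hunt, T. Sauer and J.~A. Yorke, Prevalence: a
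translation-invariant ``almost every'' on infinite-dimensional spaces, {\em Bull.
Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem{KW} K. Kishimoto and H.~F. Weinberger, The spatial homogeneity of stable
equilibria of some reaction-diffusion systems on convex domains, {\em J.
Differential Equations} 58 (1985), 15--21.

\bibitem{Lunardi} A. Lunardi, {\em Analytic Semigroups and Optimal Regularity in
Parabolic Problems}, Birkh\"auser, 1995.

\bibitem{Polacik} P. Pol\'a\v{c}ik, Convergence in smooth strongly monotone flows
defined by semilinear parabolic equations, {\em J. Differential Equations} 79
(1989), 89--110.

\bibitem{PT} P. Pol\'a\v{c}ik and I. Tere\v{s}\v{c}\'ak, Convergence to cycles as
a typical asymptotic behavior in smooth strongly monotone discrete-time dynamical
systems, {\em Arch. Rational Mech. Anal.} 116 (1992), 339--360.

\bibitem{Smith} H.~L. Smith, {\em Monotone Dynamical Systems}, Math. Surveys
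Monogr. 41, Amer. Math. Soc., 1995.

\bibitem{ST} H.~L. Smith and H.~R. Thieme, Convergence for strongly
order-preserving semiflows, {\em SIAM J. Math. Anal.} 22 (1991), 1081--1101.

\bibitem{Takac} P. Tak\'a\v{c}, Domains of attraction of generic $\omega$-limit
sets for strongly monotone semiflows, {\em Z. Anal. Anwend.} 10 (1991), 275--317.

\bibitem{WYZ} Y. Wang, J. Yao and Y. Zhang, Prevalent behavior of smooth strongly
monotone discrete-time dynamical systems, arXiv:2103.04746.

\end{thebibliography}

\end{document}
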